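\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title{A short proof of the rigidity of compact foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of del Hoyo and Fernandes that a compact Hausdorff foliation of positive codimension on a closed connected manifold is rigid exactly when its generic leaf has no first cohomology. Beyond the classical local model around a leaf, it needs one identity between germs and the flow of one vector field.
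\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\F$ be a {\bf compact Hausdorff} foliation of a connected manifold $M$, that is, one with compact leaves and Hausdorff leaf space. Its leaves are all finitely covered by a single manifold, the {\bf generic leaf} $L_0$, which is the diffeomorphism type of the leaves with trivial holonomy \cite{e}. One calls $\F$ {\bf rigid} when every smooth family of foliations $\F_t$ with $\F_0=\F$ is, for small $t$, the image of $\F$ under an isotopy. The subject of this note is the following result of del Hoyo and Fernandes \cite[Thm 1.1]{dhf}.

\begin{theorem}\label{thm:main}
A compact Hausdorff foliation $\F$ of codimension $q\geq 1$ on a compact connected manifold $M$ is rigid if and only if $H^1(L_0;\R)=0$.
\end{theorem}

The condition $q\geq1$ is implicit in \cite{dhf}. It only excludes the foliation with a single leaf, which is rigid whatever $M$ is.

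\smallskip

There are two proofs in \cite{dhf}. Both begin by comparing linear holonomies, applying {\bf Thurston stability} \cite{t} on a covering, and deducing that the holonomy groupoid of the deformation is source-proper. The first then appeals to the rigidity of compact Lie groupoids \cite{cms,dhf2}. The second appeals to the Van Est theorem and the vanishing of the cohomology of proper groupoids \cite{c}, and to the Moser trick for Lie algebroids \cite{cm}.

\smallskip

Our proof uses none of these theorems. We quote only Epstein's finiteness of holonomy and {\bf Reeb's local stability}, the two facts on which the definition of $L_0$ already rests. A short computation with germs shows that the leaves at time zero have finite holonomy in the total space $M\times I$ of the deformation. In the Reeb model around such a leaf, the gradient of the parameter $t$, suitably cut off, preserves the foliation and does not decrease $t$. We add up finitely many of these gradients, normalize the sum, and take its flow.

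\smallskip

The finiteness of the holonomy in $M\times I$ is \cite[Prop 3.1]{dhf}, and our proof of it keeps Thurston's idea that displacements of germs are additive to first order \cite{t}. We replace his limiting process by {\bf Nakayama's lemma}, in a form which makes the study of the linear holonomy unnecessary. The final step is modeled on the usual proof of Ehresmann's fibration theorem, and the deformation used for the converse is that of \cite{dhf}. Theorem \ref{thm:main} also has older relatives, in which families are replaced by $C^r$-small perturbations. They are due to Langevin--Rosenberg \cite{lr} for fibrations, and to Epstein--Rosenberg \cite{er} and Hamilton (see \cite[App.~A.2]{ma}) for compact Hausdorff foliations. We do not use them, and we make no claim about perturbations.

\section{Some preliminaries}

Everything is smooth, and $M$ has no boundary. For a leaf $L$ with holonomy group $H$, the {\bf holonomy cover} $\hat L\to L$ is the connected covering defined by the kernel of $\pi_1(L)\to H$. We use Reeb's theorem in the following form.

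\begin{theorem}[{\cite[Thm 2.9]{mm}}]\label{thm:reeb}
Let $L$ be a compact leaf with finite holonomy group $H$, in a foliation of codimension $k$. Then $H$ embeds in $O(k)$ in such a way that a saturated open neighborhood of $L$ is diffeomorphic to
$$(\hat L\times B)/H,\qquad B\subset\R^k\text{ the open unit ball}.$$
Here $H$ acts diagonally, the leaves are the images of the slices $\hat L\times b$, and $L$ corresponds to $b=0$.
\end{theorem}

The action on the transversal is made orthogonal in the usual way: the map $b\mapsto |H|^{-1}\sum_h(\d_0h)^{-1}h(b)$ linearizes it near $0$, and one then averages an inner product.

\smallskip

By Epstein \cite[\S4]{e}, every leaf of a compact Hausdorff foliation has finite holonomy, so Theorem \ref{thm:reeb} applies to it. In the model, the leaf through $b$ is $\hat L/H_b$ and its holonomy group is the stabilizer $H_b$, which is trivial for generic $b$. Its holonomy cover is therefore $\hat L$ for all $b$. Since $M$ is connected, we recover the familiar fact that
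\begin{equation}\label{eq:generic}
\hat L\cong L_0\qquad\text{for every leaf $L$ of $\F$.}
\end{equation}

A {\bf deformation} of $\F$ is a foliation $\tilde\F$ of $M\times I$, with $I$ an interval containing $0$, such that the coordinate $t\in I$ is constant on the leaves and the induced foliations $\F_t$ of the slices $M\times t$ satisfy $\F_0=\F$. It is {\bf trivial} if, over some smaller interval $J$, it is the image of the constant deformation under a diffeomorphism $(x,t)\mapsto(\psi_t(x),t)$. Rigidity means that all deformations are trivial. We take $I$ open; if $0$ is an endpoint, the same arguments apply with half-balls as transversals.

\smallskip

A function is {\bf basic} if it is constant on the leaves. A vector field is {\bf foliate} if, in foliation charts, its transverse components depend only on the transverse coordinates. The following properties can be read off in a chart. Sums of foliate fields are foliate, and the local flow of a foliate field preserves the foliation. If $X$ is foliate and $f$ is basic, then $fX$ is foliate and $X(f)$ is basic.

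\section{Proof of the main theorem}

The hypothesis on $H^1(L_0;\R)$ enters through the next lemma.

\begin{lemma}\label{lem:germs}
Let $\Gamma$ be a finitely generated group of germs of diffeomorphisms of $(\R^q\times\R,0)$, each of the form
$$g(y,t)=(y+u_g(y,t),\,t),\qquad u_g(y,0)=0.$$
If $\Hom(\Gamma,\R)=0$, then $\Gamma$ is trivial.
\end{lemma}

\begin{proof}
Let $R$ be the ring of germs at $0$ of smooth functions of $(y,t)$. For $g,h\in\Gamma$,
$$u_{gh}-u_g-u_h=u_g(y+u_h,t)-u_g(y,t)=\Big(\int_0^1\partial_yu_g(y+su_h,t)\,\d s\Big)u_h .$$
The matrix in parentheses vanishes on $t=0$, so it is divisible by $t$. Thus
\begin{equation}\label{eq:additive}
u_{gh}=u_g+u_h+tA_{g,h}\,u_h
\end{equation}
for some matrix $A_{g,h}$ over $R$.

Fix a finite symmetric generating set $S$ of $\Gamma$. List the components of all the $u_g$, $g\in S$, in one column $f$, and let $\aaa\subset R$ be the ideal they generate. By \eqref{eq:additive} and induction on word length, every $u_g$ has its components in $\aaa$. By \eqref{eq:additive} again, $g\mapsto u_g \bmod t\aaa$ is a homomorphism from $\Gamma$ to the real vector space $(\aaa/t\aaa)^{\oplus q}$. Its composition with any linear functional is zero, so it is zero. Hence the entries of $f$ lie in $t\aaa$, which means that $f=tCf$ for a square matrix $C$ over $R$. As $1-tC$ is invertible near the origin, $f=0$. So every generator is the identity.
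\end{proof}

With the lemma we can push each leaf of $\F$ in the direction of increasing $t$.

\begin{proposition}\label{prop:local}
Let $\F$ be a compact Hausdorff foliation of a connected manifold $M$ with $H^1(L_0;\R)=0$, and let $\tilde\F$ be a deformation of $\F$. For each leaf $L$ of $\F$ there is an $\tilde\F$-foliate vector field $X_L$ on $M\times I$ with $X_L(t)\geq0$ everywhere and $X_L(t)>0$ along $L\times0$.
\end{proposition}

\begin{proof}
Take a transversal $T\cong\R^q$ to $\F$ centered at $x\in L$. Near $(x,0)$, the product $T\times I$ is a transversal to $\tilde\F$. The $\tilde\F$-holonomy of a loop in $L\times0$ preserves $t$, and on $T\times0$ it is the $\F$-holonomy of that loop. So the loops in $\pi_1(\hat L)\subset\pi_1(L)$ act by germs of the form considered in Lemma \ref{lem:germs}. By \eqref{eq:generic}, the group $\pi_1(\hat L)$ is finitely generated and $\Hom(\pi_1(\hat L),\R)=H^1(L_0;\R)=0$. Both properties pass to its image in the group of germs, which is therefore trivial. Hence the compact leaf $L\times0$ of $\tilde\F$ has the same finite holonomy group $H$ as $L$.

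Apply Theorem \ref{thm:reeb} to $L\times0$, obtaining a neighborhood $(\hat L\times B)/H$ in $M\times I$, with $B\subset\R^{q+1}$. The function $t$ is basic and has no critical points, so in this model it is an $H$-invariant function $\tau:B\to\R$ without critical points. Choose a radial function $\rho\geq0$, compactly supported in $B$, with $\rho(0)=1$. Since $H$ acts orthogonally, the vector field
$$(0,\ \rho\grad\tau)\quad\text{on }\hat L\times B$$
is $H$-invariant. It is also foliate and compactly supported. So it descends to the quotient and extends by zero to a foliate field $X_L$ on $M\times I$. Finally, $X_L(t)$ equals $\rho\,|\grad\tau|^2$ in the model and $0$ outside it.
\end{proof}

It remains to add these vector fields together, and to treat the converse.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $H^1(L_0;\R)=0$, and let $\tilde\F$ be a deformation of $\F$. As $M$ is compact, finitely many of the open sets $\{X_L(t)>0\}$ cover $M\times0$, and hence cover $M\times J$ for some interval $J$ around $0$. Let $X$ be the sum of the corresponding fields $X_L$. Then $X$ is foliate, and the basic function $X(t)$ is positive on $M\times J$. So
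$$Y=\frac{X}{X(t)}$$
is a foliate vector field on $M\times J$ with $Y(t)=1$. Write $Y=\partial_t+Y_t$, where $Y_t$ is a time-dependent vector field on the compact manifold $M$, and let $\psi_t$, $t\in J$, be the isotopy that $Y_t$ generates. The time $s$ flow of $Y$ sends $(x,0)$ to $(\psi_s(x),s)$ and preserves $\tilde\F$. Therefore $\psi_s$ carries $\F$ to $\F_s$ for all $s\in J$, and $\tilde\F$ is trivial.

\smallskip

Suppose now that $H^1(L_0;\R)\neq0$. Choose a closed $1$-form $\omega$ on $L_0$ and a loop $\gamma$, based at a point $x$, with $a=\int_\gamma\omega\neq0$. By Theorem \ref{thm:reeb}, a leaf with trivial holonomy has a neighborhood $L_0\times B$ on which $\F$ is the product foliation. Let $V=\lambda\,\partial_{y_1}$, where $\lambda$ is a compactly supported function on $B\subset\R^q$ with $\lambda(0)=1$. Define $\F_t$ to be $\F$ outside $L_0\times\supp\lambda$, and to be the distribution
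$$\{\xi+t\,\omega(\xi)V:\ \xi\in TL_0\}$$
on $L_0\times B$. The two definitions agree on the overlap. Since $\d\omega=0$, vector fields $\xi,\eta$ on $L_0$ satisfy
$$[\xi+t\,\omega(\xi)V,\ \eta+t\,\omega(\eta)V]=[\xi,\eta]+t\,\omega([\xi,\eta])V,$$
so the $\F_t$ form a deformation of $\F$.

Let $\varphi_s$ be the flow of $V$. Lifting the powers of $\gamma$, we see that the leaf of $\F_t$ through $(x,0)\in L_0\times B$ contains the points $(x,\varphi_{nta}(0))$, $n\in\Z$. For $t\neq0$ these points are distinct, because $y_1$ is strictly increasing along the orbit of $0$. They all lie in the compact subset $x\times\supp\lambda$ of the transversal $x\times B$, and a compact leaf meets such a set in only finitely many points. So $\F_t$ has a non-compact leaf for every $t\neq0$, and $\F$ is not rigid.
\end{proof}

\section{Comparison with the cohomological proof}

This section is not needed for the theorem. A deformation has a {\bf Heitsch cocycle} \cite{h}, which for a vector field $\xi$ tangent to $\tilde\F$ can be written as $c(\xi)=[\partial_t,\xi]\bmod\tilde\F$. A field $\partial_t+Y_t$ is foliate exactly when its bracket with every such $\xi$ is tangent to $\tilde\F$, that is, when
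$$c(\xi)=[\xi,Y_t]\bmod\tilde\F .$$
This says that $Y_t$ is a primitive of $c$ for the Bott connection, depending smoothly on $t$. Such a primitive is the input of the {\bf Moser trick} for foliations \cite[Thm 2]{cm}, of which Ermeidis has recently given a direct account \cite{erm}. In \cite[\S4]{dhf} its existence is deduced from the vanishing of a whole cohomology group, after proving that $\tilde\F$ is compact Hausdorff over a smaller interval. Above, the primitive is written down as a normalized sum of gradients, and the fact that the nearby $\F_t$ are compact Hausdorff comes out as a consequence.

\end{document}
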